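\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathcal F}
\newcommand{\rr}{\mathbf r}\newcommand{\Zo}{\mathcal Z_{\rm out}}
\newcommand{\Pin}{P_{\rm in}}\newcommand{\vt}{\vartheta}\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\title{Rigidity and Gibbsian structure of generalized zero ensembles with arbitrary i.i.d.\ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(z)=\sum_k\xi_kz^k/(k!)^{\alpha/2}$. For complex Gaussian $\xi_k$, Gangopadhyay, Ghosh and Tan proved that the conditional law of the zeros in a bounded domain, given the other zeros, is comparable to the squared Vandermonde density on the manifold where $\lfloor1/\alpha\rfloor$ power sums are fixed. We determine the level of rigidity and the exact conditional law for every non-constant i.i.d.\ sequence for which $F$ is entire. The level is not universal. The first non-rigid power sum has as its index the least $j>1/\alpha$ such that the coefficients have a moment of order $2/(j\alpha)$ and a density $f$ with $\sqrt f\in H^{1/(j\alpha)}$. If there is no such $j$, the outside zeros determine the inside zeros. Otherwise the conditional density is an explicit infinite product, and it is positive for all domains exactly when $f>0$ almost everywhere. The two-sided Vandermonde bound holds when $\log f$ has a local modulus of continuity $\omega$ with $\int_0\omega(t)\,dt/(t\log(1/t))<\infty$. This condition on $\omega$ is sharp.
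\end{abstract}

\textbf{Keywords}: Gibbs property; Rigidity; Tolerance; Random entire functions; Hellinger distance; Fisher information.

\tableofcontents

\section{Introduction}

\subsection{Random zero ensembles}

Fix $\alpha>0$ and consider the random entire function
\begin{equation}\label{eq:F}
F(z)=\sum_{k\ge0}\xi_ka_kz^k,\qquad a_k=(k!)^{-\alpha/2},
\end{equation}
with independent and identically distributed (i.i.d.) $\xi_k$. When these are standard complex Gaussians, $F$ is called the $\alpha$-GAF. The zeros of $F$ form a strongly correlated point field. A basic problem is to describe the zeros in a bounded set $\D$ conditionally on those outside it.

\subsection{Local conditioning, rigidity and Gibbs-type properties}

A statistic of the inside points is \emph{rigid} if it is almost surely (a.s.) a measurable function of the outside points. For the $1$-GAF, Ghosh and Peres \cite{GP} showed that the number and the sum of the inside zeros are rigid. They also proved \emph{tolerance}: subject to these constraints, the conditional law is equivalent to Lebesgue measure. Ghosh \cite{G} added two-sided bounds for its density. Ghosh and Krishnapur \cite{GK} proved that the power sums of orders $0,\dots,\lfloor1/\alpha\rfloor$ are rigid for the $\alpha$-GAF. Kiro and Nishry \cite{KN} treated other Gaussian series and found examples of infinite order that are \emph{fully rigid}, meaning that the whole inside configuration is rigid.

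The closest result to ours is due to Gangopadhyay, Ghosh and Tan \cite[Theorem 3.2]{GGT}. They proved that for the $\alpha$-GAF the conditional density, on the manifold cut out by the rigid power sums, lies between two positive multiples of $|\Delta(\zeta)|^2=\prod_{i<j}|\zeta_i-\zeta_j|^2$. They call this the \emph{generalized Gibbs property}. Exact conditional measures are known for several determinantal processes \cite{B1,B2,BQ}.

\subsection{Arbitrary coefficient laws}

These results on entire functions all assume Gaussian coefficients. We remove that assumption, and we replace the comparison of \cite{GGT} by an identity. Theorem~\ref{t:level} gives the level of rigidity for every coefficient law. Theorem~\ref{t:law} gives the conditional distribution and characterizes tolerance. Theorems~\ref{t:gibbs} and~\ref{t:sharp} identify the moduli of continuity of the log-density that guarantee the generalized Gibbs property.

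\subsection{Application: a hierarchy of rigidity for fixed $\alpha$}

The macroscopic distribution of the zeros does not depend on the coefficient law, under a logarithmic moment condition \cite{KZ}. Rigidity does. The table gives the largest $j$ for which the power sums of orders $0,\dots,j$ are rigid in every bounded set.
\begin{center}
\begin{tabular}{ll}
Law of $\xi_0$ & Level\\\hline
real or complex Gaussian & $\lfloor1/\alpha\rfloor$\\
uniform on a disk & $\lfloor2/\alpha\rfloor$\\
density $\propto(1-|x|^2)^\beta$ on the unit disk, $-1<\beta\le1$ & $\lfloor2/((1+\beta)\alpha)\rfloor$\\
density $\propto(1+|x|^2)^{-1-\nu/2}$ on $\C$, $0<\nu\le2$ & $\lfloor2/(\nu\alpha)\rfloor$\\
uniform on $\{\pm1\}$ or on the unit circle & $\infty$
\end{tabular}
\end{center}
No law has a lower level than the Gaussian. For the series $\sum\xi_kz^k/\sqrt{k!}$ alone, every level $1,2,\dots,\infty$ occurs with bounded, rotation invariant coefficients.

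\subsection{The method and its antecedents}

We use no finite particle approximation. Moving the inside zeros multiplies $F$ by a rational function. If the $j$-th power sum is the first to change, then $\xi_k$ moves by roughly a constant times $k^{-j\alpha/2}\xi_{k+j}$. The question is whether such a displacement can be detected. For deterministic translations of an i.i.d.\ sequence this is the problem of Kakutani \cite{Ka} and Shepp \cite{Sh}, whose Hellinger distance method we adapt.

Here the rational function depends on the sample, so detection must be uniform over it. We use the score function of a smoothed coefficient law, a device from location estimation (see \cite{GLPV}), at a scale that varies with $k$. Passing from Radon--Nikodym derivatives between Palm measures to conditional measures follows the scheme of \cite{B1,BQ}. Recovery of $F$ from its zeros up to a constant goes back, for the $1$-GAF, to \cite{GP}. Two inequalities that we quote are stated in Appendix~\ref{app}.

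\section{The setting and the index of rigidity}

Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d.\ with law $\mu$. We assume only that $\mu$ is not a point mass and that \eqref{eq:F} is a.s.\ entire.

\begin{notation}
If $\mu$ is carried by a real line through $0$, we rotate this line onto $\R$, which does not affect the zeros, and put $\K=\R$, $d=1$. Otherwise $\K=\C$, $d=2$. We regard $\K$ as $\R^d$, with $\langle x,y\rangle=\operatorname{Re}x\bar y$. For an entire function $H$, define $\xi_k[H]$ by $H=\sum\xi_k[H]a_kz^k$. Let $\mathcal P_m$ be the set of monic polynomials of degree $m$ over $\K$. If $P\in\mathcal P_m$ has roots $\zeta_1,\dots,\zeta_m$, put $\Res(P,H)=\prod_iH(\zeta_i)$.
\end{notation}

\begin{definition}
For $0<s<1$, the law $\mu$ is \emph{$s$-regular} if $\E|\xi|^{2s}<\infty$ and $\mu$ has a density $f$ on $\K$ with $\sqrt f\in H^s$, that is, $\int|y|^{2s}|\widehat{\sqrt f}(y)|^2dy<\infty$. The \emph{index of rigidity} is
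\[
\rr=\inf\{j\in\mathbb N:\ j>1/\alpha\text{ and $\mu$ is $1/(j\alpha)$-regular}\},\qquad\inf\emptyset=\infty.
\]
\end{definition}

\begin{notation}
Let $\D\subset\C$ be a bounded Borel set. If $\K=\R$, we take $\D$ invariant under conjugation. This loses nothing, since intersecting $\D$ with its mirror image does not change the information outside. Zeros are counted with multiplicity. Let $\Zo$ be the configuration of zeros outside $\D$. Let $\Pin$ be the monic polynomial whose roots are the zeros in $\D$, and $p_j$ the $j$-th power sum of these roots. Put $m=p_0$ and
\[
G=F/\Pin,\qquad\A=\{P\in\mathcal P_m:\deg(P-\Pin)\le m-\rr\}.
\]
By Newton's identities, $\A$ consists of the $P\in\mathcal P_m$ whose roots have the power sums $p_j$ for all $j<\rr$. If $m<\rr$, then $\A=\{\Pin\}$. Let $\ell$ be Lebesgue measure on the affine space $\A$, and let $\A_\D$ be the set of $P\in\A$ with all roots in $\D$.
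\end{notation}

\section{Rigidity and Gibbsian structure of the zeros}

\begin{theorem}[The level of rigidity]\label{t:level}
For every $\D$, the power sums $p_j$ with $0\le j<\rr$ are rigid. If $\rr=\infty$, the zeros are therefore fully rigid. If $\rr<\infty$, then $p_\rr$ is not rigid whenever $\PP(m\ge\rr)>0$, and this holds for all large disks centered at $0$.
\end{theorem}

\begin{theorem}[The conditional law]\label{t:law}
Let $\rr<\infty$. Almost surely on $\{m\ge\rr\}$, the limit
\begin{equation}\label{eq:W}
W(P)=|\Res(P,G)|^d\lim_{N\to\infty}\prod_{k<N}\frac{f(\xi_k[PG])}{f(\xi_k)}
\end{equation}
exists for $\ell$-a.e.\ $P\in\A$, the integral $\int_{\A_\D}W\,d\ell$ is finite and positive, and
\[
\PP(\Pin\in dP\mid\Zo)=\frac{\mathbf 1_{\A_\D}(P)\,W(P)\,\ell(dP)}{\int_{\A_\D}W\,d\ell}.
\]
In particular, the right side is a.s.\ a function of $\Zo$. This law is a.s.\ equivalent to $\ell|_{\A_\D}$ for every $\D$ if and only if $f>0$ a.e.
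\end{theorem}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. When $\rr<\infty$, we say that $f=e^{-V}$ is of \emph{class $\omega$} if there are a constant $C$ and a Borel function $L\ge1$ with $\E L(\xi)^{2/(\rr\alpha)}<\infty$ such that
\[
|V(x+u)-V(x+u')|\le C\,\omega\big(L(x)|u-u'|\big)\quad\text{whenever }|u|,|u'|\le1/L(x).
\]

\begin{theorem}[The generalized Gibbs property]\label{t:gibbs}
Let $\rr<\infty$ and let $f$ be of class $\omega$, where
\begin{equation}\label{eq:dini}
\int_0^{1/2}\frac{\omega(t)\,dt}{t\log(1/t)}<\infty,\qquad\text{equivalently}\qquad\sum_n\omega(2^{-2^n})<\infty.
\end{equation}
Then, a.s.\ on $\{m\ge\rr\}$, the logarithm of the infinite product in \eqref{eq:W} is essentially bounded on bounded subsets of $\A$.

Suppose also that $\K=\C$ and that $\D$ is open with boundary of zero area. Let $\Sigma$ be the set of $\zeta\in\D^m$ with power sums $p_1,\dots,p_{\rr-1}$. Given $\Zo$, the inside zeros in uniform random order have a density $\varrho$ with respect to surface measure on $\Sigma$, and
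\[
c_1(\Zo)|\Delta(\zeta)|^2\le\varrho(\zeta)\le c_2(\Zo)|\Delta(\zeta)|^2\quad\text{a.e.},\qquad0<c_1\le c_2<\infty.
\]
\end{theorem}

Theorem 3.2 of \cite{GGT} is the case $V=|x|^2+\log\pi$, $L=1+|x|$, $\omega(t)=t$.

\begin{theorem}[Sharpness]\label{t:sharp}
Let $\alpha>0$ and let $\omega$ be a modulus for which \eqref{eq:dini} fails. There is a density on $\C$ of class $\omega$, lying between two positive multiples of the Gaussian density and having $\rr=\lfloor1/\alpha\rfloor+1$, with the following property. Almost surely on $\{m\ge\rr\}$, the essential infimum of $W$ on every ball of $\A$ is zero. Thus the generalized Gibbs property fails.
\end{theorem}

The last two theorems give an exact threshold among moduli of continuity. For an individual density, we have no necessary and sufficient condition for the two-sided bound simpler than the one read off from \eqref{eq:W}.

\section{Estimates}\label{s:est}

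\subsection{Multiplication by a rational function}

Fix integers $1\le j\le m$. Let $\Theta$ be a closed cube in the real coefficient space of pairs $\vt=(P,E)$, where $P\in\mathcal P_m$, $E\in\K[z]$ and $\deg E\le m-j$. Countably many cubes cover all such pairs. Expand $E/P=\sum_{i\ge j}t_i(\vt)z^{-i}$ at infinity, so that $t_j$ is the coefficient of $z^{m-j}$ in $E$. Cauchy's formula on a large circle gives $B\ge1$ such that $|t_i|\le B^i$ and $t_i$ is $B^i$-Lipschitz on $\Theta$. Put
\[
u_k(\vt)=\sum_{i\ge j}t_i(\vt)\frac{a_{k+i}}{a_k}\xi_{k+i},\qquad(T_\vt\xi)_k=\xi_k+u_k(\vt).
\]
If $EF/P$ is entire, multiplication of Laurent series gives $\xi_k[EF/P]=u_k(\vt)$. We write
\[
s=\frac1{j\alpha},\qquad\ep_k=\frac{a_{k+j}}{a_k}\sim k^{-1/(2s)},\qquad S_n(y)=\sum_{l\ge0}(4B)^la_l|y_{n+l}|,
\]
\[
S_n=S_n\big((\xi_k)_k\big),\qquad S_n^*=S_n-|\xi_n|,\qquad v_k=B^j\ep_kS_{k+j},\qquad\F_k=\sigma(\xi_i:i\ge k).
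\]
The sequences $S_n$ and $S_n^*$ are a.s.\ finite, stationary and ergodic. The variables $u_k,v_k,S_k^*$ are $\F_{k+1}$-measurable. Constants $C$ may depend on $\alpha,\mu,\Theta$.

\begin{lemma}\label{l:u}
On $\Theta$ the following hold.
\begin{enumerate}
\item[(a)] $|u_k|\le v_k$, and $u_k$ is $v_k$-Lipschitz.
\item[(b)] $|u_k|\le(k+1)^{-\alpha/2}S_k^*$ and $|u_k-t_j\ep_k\xi_{k+j}|\le B^j\ep_k(k+1)^{-\alpha/2}S_{k+j}^*$.
\item[(c)] $S_n(u(\vt))\le S_n/3$ and $S_n(u(\vt)-u(\vt'))\le|\vt-\vt'|S_n/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $a_{n+l}/a_n=a_l\binom{n+l}l^{-\alpha/2}$. This is at most $a_l$, and at most $a_l(n+1)^{-\alpha/2}$ if $l\ge1$. Parts (a) and (b) follow. For (c), use $a_{n+l+i}/a_{n+l}\le a_{l+i}/a_l$ to get
\[
S_n(u)\le\sum_{l\ge0}\sum_{i\ge1}4^{-i}(4B)^{l+i}a_{l+i}|\xi_{n+l+i}|\le S_n/3.
\]
Differences are estimated in the same way.
\end{proof}

\subsection{Hellinger sums}

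If $\mu$ has a density $f$, put $g=\sqrt f$ and $h(\delta)=\sup_{|u|\le\delta}\|g(\cdot+u)-g\|_2^2$. Splitting the sum at $k=x^{2s}$ gives
\begin{equation}\label{eq:sum}
\sum_k\min(1,\ep_kx)^a\le C_ax^{2s}\qquad(x\ge0,\ a>2s).
\end{equation}

\begin{lemma}\label{l:hell}
If $\mu$ is $s$-regular, then $\E S_0^{2s}<\infty$ and $\E\sum_kh(\rho v_k)\le C\rho^{2s}$ for all $\rho>0$.
\end{lemma}
\begin{proof}
The first claim follows from subadditivity if $2s\le1$, and from Minkowski's inequality otherwise. By Plancherel, $h(\delta)\le C\int\min(1,\delta|y|)^2|\hat g(y)|^2dy$. Replace $S_{k+j}$ by $S_0$ in each expectation and apply \eqref{eq:sum} with $a=2$.
\end{proof}

\subsection{A uniform martingale bound}

\begin{lemma}\label{l:chain}
Fix $\sigma\in(0,1]$, $C_0$, and a modulus $\omega$ satisfying \eqref{eq:dini}. Consider finite sums $M=\sum_kY_k$, where $Y_k(\vt)$ is real, continuous on $\Theta$ and $\F_k$-measurable, $\E[Y_k(\vt)|\F_{k+1}]=0$, and $\E M(\vt)^2\le C_0$. Suppose that for each $\rho\le1$ there is a random variable $Q_\rho$ with $\E Q_\rho\le C_0\rho^{2\sigma}$ such that, whenever $|\vt-\vt'|\le\rho$,
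\[
|Y_k(\vt)-Y_k(\vt')|\le\omega(\rho),\qquad\sum_k\E[(Y_k(\vt)-Y_k(\vt'))^2|\F_{k+1}]\le Q_\rho.
\]
Then the variables $\sup_\Theta|M|$, over all such sums, form a tight family.
\end{lemma}
\begin{proof}
Let $N=\dim\Theta$ and $\rho_n=2^{-2^n}$. Take $\rho_n$-nets $\Theta_n$ with at most $C\rho_n^{-N}$ points. Link each point of $\Theta_{n+1}$ to a point of $\Theta_n$ within distance $\rho_n$. This gives at most $C\rho_n^{-2N}$ links at stage $n$. Put $A_n=\omega(\rho_n)+\rho_n^{\sigma/4}$ and $a=(4N+2)/\sigma$.

Summed in decreasing order of $k$, the increment of $M$ along a link is a martingale. By \eqref{eq:freedman}, the probability that its absolute value exceeds $aA_n$ while $Q_{\rho_n}\le\rho_n^\sigma$ is at most $2(e\rho_n^{\sigma/2}/a)^a\le2\rho_n^{2N+1}$. Also $\PP(Q_{\rho_n}>\rho_n^\sigma)\le C_0\rho_n^\sigma$. Hence, outside an event of probability $C\sum_{n\ge n_0}\rho_n^\sigma$,
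\[
\sup_\Theta|M|\le\max_{\Theta_{n_0}}|M|+a\sum_nA_n.
\]
The series converges, and Chebyshev's inequality controls the finite maximum.
\end{proof}

\subsection{Smoothed Fisher information}

Here $\mu$ is arbitrary. Let $N_0,N_1,\dots$ be i.i.d.\ on $\K$, independent of $\xi$, with density proportional to $\exp(-\sqrt{1+|x|^2})$. Put $\delta_l=2^{-l}$ and $Z_l=\sum_{i\ge l}\delta_iN_i$. Let $\kappa_l$ and $f_l$ be the densities of $\delta_lN_l$ and $\xi+Z_l$. Then $f_l=f_{l+1}*\kappa_l$, and
\begin{equation}\label{eq:kernel}
|\nabla\kappa_l|\le\kappa_l/\delta_l,\qquad\kappa_l(\cdot+u)\le e\,\kappa_l\quad(|u|\le\delta_l).
\end{equation}
Both inequalities pass to $f_l$ and to the density of $Z_l$. Define
\[
\psi_l=\delta_l\frac{\nabla f_l}{f_l},\qquad J_l=\int\psi_l\otimes\psi_l\,f_l,\qquad b_l=\operatorname{tr}J_l\in(0,1],
\]
\[
\phi_l(x)=\E\psi_l(x+Z_l),\qquad\Phi_l(x)=\E|\psi_l(x+Z_l)|,\qquad M_l(u)=\E\phi_l(\xi+u).
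\]

\begin{lemma}\label{l:fisher}
If $s>0$ and $\sum_l4^{ls}b_l<\infty$, then $s<1$ and $\mu$ has a density whose square root lies in $H^s$.
\end{lemma}
\begin{proof}
Cauchy--Schwarz gives $|\nabla f_l|^2/f_l\le(|\nabla f_{l+1}|^2/f_{l+1})*\kappa_l$. Thus $b_l\le4b_{l+1}$ and $b_l\ge4^{-l}b_0$, which forces $s<1$.

Let $g_l=\sqrt{f_l}$, so that $\|\nabla g_l\|_2^2=b_l/(4\delta_l^2)$. By convexity of the squared Hellinger distance,
\[
\|g_l-g_{l+1}\|_2^2\le\int\|g_{l+1}(\cdot-u)-g_{l+1}\|_2^2\,\kappa_l(u)\,du\le Cb_{l+1}.
\]
So $g_l$ converges in $L^2$ to some $g\ge0$. Since $Z_l\to0$, the function $g^2$ is a density of $\mu$. Moreover,
\[
2^{ls}\|\hat g\mathbf 1_{|y|\ge2^l}\|_2\le C2^{ls}\big(\|g-g_l\|_2+\delta_l\|\nabla g_l\|_2\big)\le C\sum_{i\ge l}2^{-(i-l)s}\,2^{is}\sqrt{b_i}.
\]
By Young's inequality the right side is square summable in $l$. Hence $g\in H^s$.
\end{proof}

\begin{lemma}\label{l:score}
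We have $\Phi_l\le1$ and $\E\Phi_l(\xi)^2\le b_l$. For $|u|\le\delta_l$, both $|\phi_l(x+u)|$ and $\delta_l|\nabla\phi_l(x+u)|$ are at most $e\Phi_l(x)$, and
\[
|M_l(u)+J_lu/\delta_l|\le e\sqrt{b_lb_{l+1}}\,|u|^2/\delta_l^2.
\]
\end{lemma}
\begin{proof}
The first claims follow from Jensen's inequality and \eqref{eq:kernel}. Next, $M_l(u)=\int\psi_l(x)f_l(x-u)\,dx$. Expand $f_l(x-u)$ by Taylor's formula. The terms of order zero and one contribute $0$ and $-J_lu/\delta_l$. Since $\partial_u^2f_l=\partial_uf_{l+1}*\partial_u\kappa_l$, the bounds \eqref{eq:kernel} show that the remainder is at most $e|u|^2\delta_l^{-2}\big((|\psi_{l+1}|f_{l+1})*\kappa_l\big)(x)$. Its integral against $|\psi_l|$ equals
\[
e|u|^2\delta_l^{-2}\,\E\big[|\psi_l(\xi+Z_l)|\,|\psi_{l+1}(\xi+Z_{l+1})|\big].
\]
Apply Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem~\ref{t:level}}\label{s:rigid}

Let $F$ and $F'$ be conditionally independent copies of the series given $\Zo$. Primes refer to the second copy. A statistic that a.s.\ takes the same value on both copies is a.s.\ a function of $\Zo$. We compare the copies in three steps.

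\subsection{Step 1: the quotient $F'/F$ is rational}

First, $F$ has finite order. Indeed, $a_k\xi_k\to0$ a.s., so $\sum_k\PP(|\xi|>(k!)^{\alpha/2})<\infty$. Since $(\lfloor k/2\rfloor!)^2\le k!$, the same holds with exponent $\alpha/4$. Thus $|a_k\xi_k|\le(k!)^{-\alpha/4}$ eventually. Hadamard's theorem now gives $F'=e^QF\Pin'/\Pin$ with a polynomial $Q$.

For an arc $I$, let $\|H\|_{R,I}$ be the $L^2(I,d\theta/2\pi)$ norm of $H(Re^{i\theta})$. We omit $I$ when it is the full circle.

\begin{lemma}\label{l:flat}
For every arc $I$, $\PP(\|F\|_{R,I}<\|F\|_R/R)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $\tilde F$ be an independent copy of $F$, and put $H=F-\tilde F$. The coefficients of $H$ are independent and symmetric. By \eqref{eq:nns} and Jensen's inequality on $I$, the ratio $\|H\|_R/\|H\|_{R,I}$ is tight.

We claim that $\|F\|_R/\|H\|_R$ is tight as $R\to\infty$. Let $w_k\propto a_k^2R^{2k}$ have sum $1$. The ratios $w_{k+1}/w_k=R^2(k+1)^{-\alpha}$ tend to $1$ within any bounded distance of the largest term, so $\max_kw_k\to0$. By Chebyshev's inequality, $\sum w_k\min(1,|\xi_k-\tilde\xi_k|^2)$ tends in probability to a positive constant.

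Given $\eta>0$, choose $K$ with $\PP(|\xi|>K/2)\le\eta$. Condition on $F$ and apply Markov's inequality. With probability at least $1-2\eta$, the indices with $|\tilde\xi_k|\le K/2$ carry at least half of $\sum w_k|\xi_k|^2\mathbf 1_{|\xi_k|>K}$. In that case
\[
\sum w_k|\xi_k|^2\le K^2+8\sum w_k|\xi_k-\tilde\xi_k|^2.
\]
This proves the claim. Hence $(\|F\|_R+\|\tilde F\|_R)/\|H\|_{R,I}$ is tight. If the event in the lemma holds for both $F$ and $\tilde F$, this ratio exceeds $R$. So the square of its probability tends to zero.
\end{proof}

By Borel--Cantelli and a diagonal choice over rational arcs, there are deterministic $R_n\to\infty$ with the following property. Almost surely, for every arc $I$, $\|F\|_{R_n,I}\ge\|F\|_{R_n}/R_n$ for all large $n$. The same holds for $F'$.

If $Q$ is not constant, there are $c>0$ and arcs $I_\pm$ on which $\pm\operatorname{Re}Q(Re^{i\theta})\ge cR$ for large $R$. Along $R=R_n$, the arc $I_+$ gives $\|F'\|_R\ge e^{cR}R^{-C}\|F\|_R$. The arc $I_-$ gives the same inequality with $F$ and $F'$ exchanged. This is impossible, so
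\[
F'=c\,\Pin'G,\qquad c\in\K\setminus\{0\}.
\]
Comparing $F$ in the same way with the constant function $1$ shows that, if $F$ had finitely many zeros, it would be a polynomial. So $F$ a.s.\ has infinitely many zeros.

\subsection{Step 2: the degree and the constant}

By Lemma~\ref{l:u}(b) and the ergodic theorem, a.s.\ the set $\{k:\sup_\Theta|u_k|>\eta\}$ has density zero for every $\Theta$ and $\eta>0$. The empirical measures of $(\xi_k)$ and of $(\xi'_k)$ both converge weakly to $\mu$.

If $m'<m$, then $\xi_k'=u_k(\Pin,c\Pin')$, which forces $\mu=\delta_0$. By symmetry, $m'=m$. Then $\xi_k'/c=\xi_k+u_k(\Pin,\Pin'-\Pin)$, with $u_k=0$ if $m=0$. So $c$ belongs to the group $\Gamma$ of scalars that preserve $\mu$. Since $\mu\ne\delta_0$, this is a closed subgroup of the unit circle.

We claim that $F''=\Pin'G$ has the law of $F$. For fixed $\gamma\in\Gamma$, the pairs $(\gamma F,F')$ and $(F,F')$ have the same law. Hence so do $\gamma F''$ and $F''$. Take $\gamma$ Haar distributed on $\Gamma$ and independent of $(F,F')$. Then $\gamma/c$ is again Haar distributed and independent of $(F,F')$. Therefore $\gamma F''=(\gamma/c)F'$ has the law of $F$, which proves the claim. Thus
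\[
y_k=\xi_k[F'']\quad\text{are i.i.d.\ with law }\mu.
\]

\subsection{Step 3: the power sums}

Let $1\le j<\rr$, and suppose inductively that $\deg(\Pin'-\Pin)\le m-j$ a.s. Fix a value $m\ge j$ and a cube $\Theta$, and use the notation of Section~\ref{s:est}. Let $\mathcal E$ be the event that $\deg\Pin=m$ and $\vt_*=(\Pin,\Pin'-\Pin)\in\Theta$. On $\mathcal E$ we have $y=T_{\vt_*}\xi$. To complete the induction we must show that $t=t_j(\vt_*)$ vanishes a.s.\ on $\mathcal E$.

\paragraph{Case 1: $\E|\xi|^{2s}=\infty$.}
Fix $\tau,\eta>0$, and choose $K_0$ with $\PP(|\xi|>K_0)+\PP(S_0^*>K_0)\le\eta$. For large $K$, put $x_k=Kk^{1/(2s)}$. Call $k\ge1$ a \emph{peak} if $|\xi_{k+j}|>x_k$. Call a peak \emph{isolated} if also $|\xi_k|\le K_0$ and $S_{k+j}^*\le K_0$.

The number of peaks in $[1,n]$ is a sum of independent indicators whose mean $\nu_n$ tends to infinity. Since $\xi_k,\xi_{k+j},S_{k+j}^*$ are independent, the mean number of non-isolated peaks is at most $\eta\nu_n$. So with probability at least $1-4\eta-o(1)$ there are at least $\nu_n/2$ isolated peaks in $[1,n]$.

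Take $K$ large in terms of $\tau,K_0,\Theta$. On $\mathcal E\cap\{|t|\ge\tau\}$, Lemma~\ref{l:u}(b) shows that each isolated peak satisfies
\[
|y_{k+j}|\ge x_k-K_0>x_k/2,\qquad|y_k|\ge\tau\ep_kx_k-(1+B^j)K_0>\sqrt K.
\]
With $q=\lceil4^s\rceil$ we have $x_k/2\ge x_{\lfloor k/q\rfloor}$. As $y$ is i.i.d., the mean number of $k\in[1,n]$ with $|y_{k+j}|>x_k/2$ and $|y_k|>\sqrt K$ is at most $q(\nu_n+1)\PP(|\xi|>\sqrt K)$. Markov's inequality and $n\to\infty$ give
\[
\PP(\mathcal E,\,|t|\ge\tau)\le4\eta+2q\,\PP(|\xi|>\sqrt K).
\]
Let $K\to\infty$, then $\eta\to0$, then $\tau\to0$.

\paragraph{Case 2: $\E|\xi|^{2s}<\infty$.}
Since $j<\rr$, Lemma~\ref{l:fisher} gives $\sum4^{ls}b_l=\infty$. Call $l$ \emph{good} if $b_{l+1}\le2b_l$. Since $0<b_l\le1$, each run of bad indices is finite. Along such a run the terms $4^{ls}b_l$ more than double, so their sum is at most the term at the next good index. The series therefore diverges over good $l$ as well.

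Let $\chi(x)=\min(1,(K-x)_+)$. The support of $\mu$ spans $\K$ over $\R$. So we can fix $K$ and $c_0>0$ with
\[
\E[\chi(S_0)\,\xi_0\otimes\xi_0]\ge2c_0\,\mathrm{Id}.
\]
Then fix $\eta>0$ with $2KB^j\eta\le1$ and $16K^3B^j\eta\le c_0$. The sets $I_l=\{k:\eta\delta_l/2<\ep_k\le\eta\delta_l\}$ are intervals. The ratio of their endpoints tends to $4^s$, and $|I_l|\asymp4^{ls}$. Write $\sum^{(n)}$ for the sum over good $l\le n$ and $k\in I_l$. For a sequence $x$, define
\[
w_k(x)=\chi(S_{k+j}(x))\,x_{k+j},\qquad\Xi_n(x)=\sum\nolimits^{(n)}\phi_l(x_k)\overline{w_k(x)},\qquad\mathcal I_n=\sum\nolimits^{(n)}b_l\to\infty.
\]
We evaluate $\Xi_n(y)$ in two ways.

First, $y$ is i.i.d.\ and $M_l(0)=0$, so the terms are orthogonal. Lemma~\ref{l:score} gives
\begin{equation}\label{eq:first}
\E|\Xi_n(y)|^2\le K^2\mathcal I_n.
\end{equation}

Second, write
\[
\Xi_n(T_\vt\xi)=\sum\nolimits^{(n)}Y_k(\vt)+\sum\nolimits^{(n)}M_l(u_k)\overline{w_k(T_\vt\xi)},\qquad Y_k=\big(\phi_l(\xi_k+u_k)-M_l(u_k)\big)\overline{w_k(T_\vt\xi)}.
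\]
Here $\E[Y_k|\F_{k+1}]=0$. By Lemma~\ref{l:u}(c), $w_k(T_\vt\xi)$ vanishes on $\Theta$ unless $S_{k+j}\le2K$. When $S_{k+j}\le2K$, it is bounded and Lipschitz in $\vt$ with constants depending only on $K$, and $v_k\le\delta_l$. By Lemmas~\ref{l:u}(a) and~\ref{l:score}, both $|Y_k|$ and the Lipschitz constant of $Y_k$ are then at most $C(\Phi_l(\xi_k)+\E\Phi_l(\xi))$. This quantity is bounded, is independent of $\F_{k+1}$, and has second moment at most $Cb_l$. Apply Lemma~\ref{l:chain}, with $\sigma=1$ and $\omega(\rho)=C\rho$, to the real and imaginary parts of $Y_k/\sqrt{\mathcal I_n}$. It gives
\begin{equation}\label{eq:second}
\mathcal I_n^{-1}\sup_\Theta\Big|\sum\nolimits^{(n)}Y_k\Big|\to0\quad\text{in probability.}
\end{equation}

It remains to estimate the other sum at $\vt_*$, on $\mathcal E$. If $\chi(S_{k+j}(y))>0$, Lemma~\ref{l:u}(b) gives $u_k=\ep_k(ty_{k+j}+o(1))$, uniformly as $k\to\infty$. For good $l$ and $k\in I_l$, Lemma~\ref{l:score} yields
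\[
\big\langle M_l(u_k)\overline{w_k(y)},t\big\rangle\le-\frac\eta2\chi(S_{k+j}(y))\big\langle J_l(ty_{k+j}),ty_{k+j}\big\rangle+4\eta^2|t|^3K^3b_l+o(b_l).
\]
By the ergodic theorem for $y$, the average of $\chi(S_{k+j}(y))\,y_{k+j}\otimes y_{k+j}$ over $I_l$ is eventually at least $c_0\,\mathrm{Id}$. The first term on the right therefore has average at most $-\eta c_0|t|^2b_l/2$. As $|t|\le B^j$, the second is at most $\eta c_0|t|^2b_l/4$. Thus, a.s.\ on $\mathcal E$,
\[
\limsup_n\ \mathcal I_n^{-1}\Big\langle\sum\nolimits^{(n)}M_l(u_k)\overline{w_k(y)},\,t\Big\rangle\le-\eta c_0|t|^2/4.
\]
By \eqref{eq:first} and \eqref{eq:second}, the same sequence tends to zero in probability on $\mathcal E$. Hence $t=0$.

\medskip
We have proved that $p_j$ is rigid for all $j<\rr$, and that
\begin{equation}\label{eq:copies}
(G',\A')=(cG,\A)\quad\text{a.s., with }c\in\Gamma.
\end{equation}
Let $\rr<\infty$. Since $F$ has infinitely many zeros, $\PP(m\ge\rr)>0$ for large disks. On $\{m\ge\rr\}$, the $\rr$-th power sum is a non-constant affine function on $\A$. So it is not rigid, by the absolute continuity proved in the next section.\qed

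\section{Proof of Theorem~\ref{t:law}}

From now on $j=\rr$ and $s=1/(\rr\alpha)$. Fix a finite Borel version of $f$.

\subsection{Step 1: quasi-invariance of a reference measure}

Since $f$ may vanish, we first work under another law $\Q$. Under $\Q$ the $\xi_k$ are independent with densities
\[
q_k=(1-2^{-k-1})f+2^{-k-1}\varphi>0,
\]
where $\varphi$ is a Gaussian density on $\K$. The factors $(1-2^{-k-1})f/q_k$ lie in $[0,1]$. Hence
\[
\mathcal R(x)=\prod_k f(x_k)/q_k(x_k)
\]
converges for every sequence $x$, with uniformly bounded partial products. It follows that $\mathcal R=d\PP/d\Q$.

\begin{lemma}\label{l:qi}
Fix $\vt$ and $m$, and let $\lambda_k=q_k(\xi_k+u_k)/q_k(\xi_k)$. The product $\Lambda=\prod_{k\ge m}\lambda_k$ converges $\Q$-a.s.\ in $(0,\infty)$. For all Borel $\Psi\ge0$,
\[
\E_\Q\big[\Psi\big((\xi_k+u_k)_{k\ge m}\big)\Lambda\big]=\E_\Q\Psi\big((\xi_k)_{k\ge m}\big).
\]
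\end{lemma}
\begin{proof}
Put $X_k=\sqrt{\lambda_k}-1$. By convexity of the squared Hellinger distance,
\[
\E_\Q[X_k^2|\F_{k+1}]=-2\E_\Q[X_k|\F_{k+1}]=\|\sqrt{q_k}(\cdot+u_k)-\sqrt{q_k}\|_2^2\le h(v_k)+2^{-k}.
\]
Under $\Q$ the $|\xi_k|$ are stochastically dominated by i.i.d.\ copies of $|\xi|+|N|$, with $N$ Gaussian. So the proof of Lemma~\ref{l:hell} gives $\E_\Q\sum h(v_k)<\infty$. Thus $\sum X_k^2$ and the series of conditional means converge a.s.

For the centered terms, apply Doob's $L^2$ inequality backwards on a finite interval of indices. It bounds all sums over subintervals in terms of a tail of $\sum\E_\Q X_k^2$. So $\sum X_k$ converges a.s. Hence $\Lambda_N=\prod_{m\le k<N}\lambda_k$ converges a.s.\ in $(0,\infty)$.

Given $\F_N$, the map $(\xi_k)_{m\le k<N}\mapsto(\xi_k+u_k)_{m\le k<N}$ is affine and triangular with unit diagonal. The asserted identity therefore holds with $\Lambda_N$ in place of $\Lambda$ when $\Psi$ depends only on coordinates below $N$. Also $\E_\Q[\Lambda_N|\F_N]=1$. For $N'>N$ the ratio $\Lambda_{N'}/\Lambda_N$ is $\F_N$-measurable with mean $1$. Thus
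\[
\E_\Q|\Lambda_{N'}-\Lambda_N|=2\,\E_\Q(1-\Lambda_{N'}/\Lambda_N)_+\to0\qquad(N,N'\to\infty).
\]
So $\Lambda_N\to\Lambda$ in $L^1$, and the identity follows.
\end{proof}

\subsection{Step 2: the joint law of $\Pin$ and $G$}

Fix $m\ge\rr$. For $P\in\mathcal P_m$, let $G_P$ be the entire function such that $F-PG_P$ is a polynomial of degree less than $m$. It depends only on $P$ and $(\xi_k)_{k\ge m}$, and is smooth in $P$.

Condition on $\F_m$. The polynomial $P$ divides $F$ exactly when the map $P\mapsto(\xi_k[PG_P])_{k<m}$ takes the value $(\xi_k)_{k<m}$. A variation $\dot P$ changes $PG_P$ by $\dot PG_P+P\dot G_P$. This is a polynomial of degree less than $m$, so it is the remainder of $\dot PG_P$ modulo $P$. Multiplication by $G_P$ on $\K[z]/(P)$ has determinant $\Res(P,G_P)$. The real Jacobian of our map is therefore $C_m|\Res(P,G_P)|^d$.

Define $\sigma$-finite measures on entire functions by
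\[
\Pi_P(dH)=\prod_{k<m}q_k(\xi_k[PH])\ \Q(G_P\in dH).
\]
By the area formula, on $\{\deg\Pin=m\}$,
\begin{equation}\label{eq:joint}
\Q(\Pin\in dP,\,G\in dH)=C_m\mathbf 1\{P^{-1}(0)\subset\D,\ H^{-1}(0)\cap\D=\emptyset\}\,|\Res(P,H)|^d\,\Pi_P(dH)\,dP.
\end{equation}

\subsection{Step 3: disintegration}

Let $P_0$ be obtained from $P$ by deleting its terms of degree at most $m-\rr$. Put $\vt=(P_0,P-P_0)$. For $k\ge m$ we have $\xi_k[P_0G_{P_0}]=\xi_k$ and $\xi_k[PG_{P_0}]=(T_\vt\xi)_k$. So $G_{P_0}$ computed from $\xi$ equals $G_P$ computed from $T_\vt\xi$. Lemma~\ref{l:qi} gives
\[
\Pi_P(dH)=\prod_{k\ge0}\frac{q_k(\xi_k[PH])}{q_k(\xi_k[P_0H])}\ \Pi_{P_0}(dH),
\]
where the product converges $\Pi_{P_0}$-a.e.\ in $(0,\infty)$.

Insert this in \eqref{eq:joint}, write $dP=\ell(dP)\,dP_0$, and apply Fubini's theorem. Under $\Q$, the product with $H=G$ a.s.\ converges in $(0,\infty)$ at $P=\Pin$ and at $\ell$-a.e.\ $P\in\A$. Divide by its value at $\Pin$. The conditional density of $\Pin$ given $(G,\A)$ is then proportional to
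\[
\mathbf 1_{\A_\D}(P)\,|\Res(P,G)|^d\prod_{k\ge0}\frac{q_k(\xi_k[PG])}{q_k(\xi_k)},
\]
which is positive a.e.\ on $\A_\D$. By Bayes' formula, passing to $\PP$ multiplies this by $\mathcal R(\xi[PG])/\mathcal R(\xi[F])$. This proves the stated formula for conditioning on $(G,\A)$.

The law of $(G,\A,\Pin)$ is invariant under $G\mapsto\gamma G$ for $\gamma\in\Gamma$. Averaging over $\Gamma$ gives a version of the conditional law that is invariant too. By \eqref{eq:copies}, this version takes the same value on $F$ and $F'$, so it is a function of $\Zo$. As $\Zo$ is a function of $G$, it is also the conditional law given $\Zo$.

\subsection{Tolerance}

Suppose that $f>0$ a.e. The factors $(1-2^{-k-1})f(\xi_k)/q_k(\xi_k)$ lie $\Q$-a.s.\ in $(0,1]$ and have means $1-2^{-k-1}$. So $\mathcal R>0$ holds $\Q$-a.s., and $\PP$ is equivalent to $\Q$. The conditional laws given $(G,\A)$ are then equivalent too, and hence equivalent to $\ell|_{\A_\D}$.

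Conversely, suppose that $\{f=0\}$ has positive measure, and let $x_0$ be one of its density points. Almost surely $\xi_0\ne0$ and $F$ has a monic divisor $P_1\in\K[z]$ of degree at least $\rr$. Put $P_2=P_1+P_1(0)(x_0/\xi_0-1)$. Let $\D$ be any open disk about $0$, of integer radius, that contains the roots of $P_1P_2$. Then $P_*=\Pin P_2/P_1$ is an interior point of $\A_\D$, and $\xi_0[P_*G]=x_0$. The map $P\mapsto\xi_0[PG]=P(0)G(0)$ is affine from $\A$ onto $\K$. So the factor $k=0$ in \eqref{eq:W} vanishes on a subset of $\A_\D$ of positive measure. Equivalence therefore fails with positive probability for some such disk.\qed

\section{Proofs of Theorems~\ref{t:gibbs} and~\ref{t:sharp}}

\subsection{Proof of Theorem~\ref{t:gibbs}}

Fix $\Theta$, and now let
\[
\lambda_k=\frac{f(\xi_k+u_k)}{f(\xi_k)},\qquad\chi_k=\mathbf 1\{L(\xi_k)v_k\le1\},\qquad\pi_k=\PP(\chi_k=0|\F_{k+1}),\qquad X_k=\chi_k\log\lambda_k.
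\]
By \eqref{eq:sum} and the independence of $\xi_k$ and $S_{k+\rr}$,
\[
\E\sum\pi_k\le C\,\E L(\xi)^{2s}\,\E S_0^{2s}<\infty.
\]
So a.s.\ $\chi_k=1$ for all large $k$. When $\chi_k=1$, we have $|\log\lambda_k|\le C$ on $\Theta$, and in this range $\log\lambda$ is a Lipschitz function of $\sqrt\lambda$. Hence $\E[X_k^2|\F_{k+1}]\le Ch(v_k)$, and for $|\vt-\vt'|\le\rho\le1$,
\begin{equation}\label{eq:inc}
|X_k(\vt)-X_k(\vt')|\le C\omega(\rho),\qquad\E[(X_k(\vt)-X_k(\vt'))^2|\F_{k+1}]\le Ch(\rho v_k).
\end{equation}

Next, $\log\lambda_k=2(\sqrt{\lambda_k}-1)+O((\sqrt{\lambda_k}-1)^2)$ when $\chi_k=1$. The conditional mean of $\sqrt{\lambda_k}-1$ lies in $[-h(v_k)/2,0]$. By Cauchy--Schwarz, the event $\chi_k=0$ contributes at most $\sqrt{\pi_kh(v_k)}$ to it in absolute value. Thus
\begin{equation}\label{eq:drift}
\sup_\Theta\big|\E[X_k|\F_{k+1}]\big|\le C(h(v_k)+\pi_k),
\end{equation}
and the right side is a.s.\ summable.

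By \eqref{eq:inc} and Lemma~\ref{l:hell}, Lemma~\ref{l:chain} applies with $\sigma=s$ to $X_k-\E[X_k|\F_{k+1}]$. The finitely many $\log\lambda_k$ with $\chi_k=0$ are bounded on $\Theta$, since $V$ is continuous. A tight sequence has an a.s.\ finite lower limit, so
\begin{equation}\label{eq:bounded}
\liminf_{N\to\infty}\ \sup_\Theta\Big|\sum_{k<N}\log\lambda_k\Big|<\infty\quad\text{a.s.}
\end{equation}
Taking $\vt=(\Pin,P-\Pin)$ proves the first assertion.

Now let $\K=\C$ and let $\partial\D$ have zero area. The area formula used for \eqref{eq:joint}, applied to linear divisors, shows that a.s.\ no zero lies on $\partial\D$. So $G$ does not vanish on the closure of $\D$, and $W$ is essentially bounded above and away from zero on $\A_\D$.

The map sending $\zeta$ to its first $m$ power sums has real Jacobian $(m!)^2|\Delta(\zeta)|^2$. The passage from power sums to coefficients is triangular with constant diagonal. By the coarea and Cauchy--Binet formulas, $\ell$ corresponds to the measure on $\Sigma$ whose density with respect to surface measure is a constant times
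\[
|\Delta(\zeta)|^2\Big/\sum_{|I|=\rr-1}|\Delta((\zeta_i)_{i\in I})|^2.
\]
The denominator vanishes only if $\zeta$ has fewer than $\rr-1$ distinct coordinates. The first $\rr-1$ power sums of such vectors fill a null set of $\C^{\rr-1}$. By \eqref{eq:joint}, $(p_1,\dots,p_{\rr-1})$ a.s.\ avoids this set. So the denominator is bounded above and away from zero on the closure of $\Sigma$.

We may take $c_1$ and $c_2$ to be the essential infimum and supremum of $\varrho/|\Delta|^2$, which are functions of $\Zo$. If $m<\rr$, then $\Sigma$ consists of the orderings of one configuration, a.s.\ of distinct points, and the bound is immediate.\qed

\subsection{Proof of Theorem~\ref{t:sharp}}

\paragraph{The density.}
Let $j=\lfloor1/\alpha\rfloor+1$ and $s=1/(j\alpha)<1$. Choose $\theta>0$ and $b$ with $2s<b<2-2\theta$, and a power of two $M\ge\max(4,2/\theta)$. For $n\ge1$ put $\tau_n=2^{-M^n}$. By monotonicity, $\sum\omega(\tau_n)=\infty$. Let $\mathcal L_n$ be the set of points of $\tau_n^\theta(\mathbb Z+i\mathbb Z)$ within distance $2^{-n}/8$ of $2^{-n}$. Define
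\[
U_n(x)=\omega(\tau_n)\big(1-\operatorname{dist}(x,\mathcal L_n)/\tau_n\big)_+,\qquad U=\sum_nU_n,\qquad f=e^{-V}\propto e^{-|x|^2-U}.
\]
The $U_n$ have disjoint supports, of area at most $C\tau_n^{2-2\theta}$. By concavity each $U_n$ has modulus of continuity $\omega$, and so does $U=\max_nU_n$. Also
\begin{equation}\label{eq:bumps}
\sum_n\|U_n(\cdot+u)-U_n\|_2\le C\sum_n\tau_n^{1-\theta}\min(1,|u|/\tau_n)\le C\min(1,|u|)^{1-\theta}.
\end{equation}
Thus $h(\delta)\le C\delta^{2-2\theta}$, and $\sqrt f\in H^s$ because $s<1-\theta$. So $\rr=j$, and $f$ is of class $\omega$ with $L=1+|x|$.

\paragraph{Removing the fine bumps.}
Let $R_k$ be the sum of those $U_n$ with $\tau_n^{-b}\ge k$. The areas of the supports of the $R_k$ have sum at most $C\sum_n\tau_n^{2-2\theta-b}<\infty$. In particular $\sum R_k(\xi_k)<\infty$ a.s. The function $U-R_k$ is $Ck^{1/b}$-Lipschitz.

Repeat the preceding proof with $\chi_k=\mathbf 1\{(1+|\xi_k|+k^{1/b})v_k\le1\}$. We still have $\E\sum\pi_k<\infty$, because all moments are finite and $1/b<1/(2s)$. The second moment bounds for $X_k$ and the bound \eqref{eq:drift} remain valid, as they did not use \eqref{eq:dini}. Put
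\[
\tilde X_k=X_k+\chi_k\big(R_k(\xi_k+u_k)-R_k(\xi_k)\big).
\]
This is $X_k$ with $V-R_k$ in place of $V$, so it is $C$-Lipschitz in $\vt$. The conditional mean of the added term is bounded by a constant times the area of the support of $R_k$. By \eqref{eq:bumps}, its increments over distance $\rho$ have conditional second moment at most $C\min(1,\rho v_k)^{2-2\theta}$. The term itself obeys this bound with $\rho=1$. By \eqref{eq:sum}, these bounds have expected sum at most $C\rho^{2s}$.

Lemma~\ref{l:chain} therefore applies to the centered $\tilde X_k$, with a linear modulus. So \eqref{eq:bounded} holds for the terms $\log\lambda_k+R_k(\xi_k+u_k)-R_k(\xi_k)$. Hence, a.s., for each ball $\mathcal B\subset\A$ there is a finite $C$ with
\begin{equation}\label{eq:upper}
\log W(P)\le C-\sum_kR_k(\xi_k[PG])\qquad\text{for a.e.\ }P\in\mathcal B.
\end{equation}

\paragraph{Nested balls.}
Choose $\Theta$ to contain $(\Pin,z^{m-\rr})$ and all $(\Pin,P-\Pin)$ with $P\in\mathcal B$. The events
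\[
\{|\xi_k-2^{-n}|\le2^{-n}/16,\ |\xi_{k+\rr}|\ge1\}
\]
have probability at least $c4^{-n}$, and are independent as $k$ runs over the multiples of $\rr+1$. By Borel--Cantelli, for every large $n$ one of them occurs with $k=k_n\in[5^n,2\cdot5^n]$. Since all moments are finite, $S_k\le k^{o(1)}$ a.s. For large $n$ and $k=k_n$, we then have $v_k\le2^{-n}/16$ and $k\le\tau_n^{-b}$. By Lemma~\ref{l:u}, the complex affine map $P\mapsto\xi_k[PG]$ is $\frac12$-Lipschitz. Its derivative in the direction $z^{m-\rr}$ has modulus at least $\ep_k/2$. It sends $\mathcal B$ into the disk of radius $2^{-n}/8$ about $2^{-n}$.

Start with a ball $\mathcal B_{n_0}\subset\mathcal B$ of radius $\tau_{n_0}$, with $n_0$ large. Given $\mathcal B_{n-1}$, take $k=k_n$. The image of the concentric ball of half the radius contains a disk of radius
\[
\ep_k\tau_{n-1}/4\ge\tau_{n-1}^2\ge\tau_n^\theta.
\]
It therefore contains a point of $\mathcal L_n$. Let $\mathcal B_n\subset\mathcal B_{n-1}$ be the ball of radius $\tau_n$ about a preimage of that point in the smaller ball. On $\mathcal B_n$ we have $R_k(\xi_k[PG])\ge\omega(\tau_n)/2$. The $k_n$ are distinct, so \eqref{eq:upper} gives
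\[
\log W\le C-\tfrac12\sum_{n_0<i\le n}\omega(\tau_i)\quad\text{a.e.\ on }\mathcal B_n.
\]
The right side tends to $-\infty$.\qed

\appendix
\section{Two quoted inequalities}\label{app}

\paragraph{Log-integrability \cite[Corollary 1.2]{NNS}.}
There is an absolute constant $C$ such that, for complex $c_k$ with $\sum|c_k|^2=1$ and independent uniform signs $\sigma_k$,
\begin{equation}\label{eq:nns}
\E\int_0^{2\pi}\Big|\log\big|\textstyle\sum_k\sigma_kc_ke^{ik\theta}\big|\Big|\,d\theta\le C.
\end{equation}

\paragraph{Freedman's inequality \cite[Theorem 1.6]{Fr}.}
Let $M$ be a finite sum of real martingale differences bounded by $1$ in absolute value. Let $\langle M\rangle$ be the sum of their conditional variances. For $a,b>0$,
\begin{equation}\label{eq:freedman}
\PP(M\ge a,\ \langle M\rangle\le b)\le\Big(\frac b{a+b}\Big)^{a+b}e^a\le\Big(\frac{eb}a\Big)^a.
\end{equation}

\end{document}
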